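\documentclass[11pt,a4paper,leqno]{amsart}

\title{Sharp microlocality and microellipticity for Gelfand--Shilov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\cc}[1]{\mathbf C^{#1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\db}{\,{\mathchar'26\mkern-11mu\mathrm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\La}{\Lambda_\lambda}
\newcommand{\rB}{\operatorname{B}}
\newcommand{\WF}{\mathrm{WF}^{t,s}}
\newcommand{\charac}{\operatorname{char}}
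\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\J}{\mathcal J}
\newcommand{\negl}{O(e^{-\infty\lambda})}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}

\begin{abstract}
Rodino and Wahlberg proved that Weyl operators of infinite order do not enlarge the anisotropic Gelfand--Shilov wave front set. We sharpen this inclusion by means of an indicator, which records the exponential rate of the short-time Fourier transform in each direction. An operator raises the indicator by at most the growth rate of its symbol. The bound is attained for every symbol, and a bound of this kind characterizes the operator class. Outside a characteristic set we prove an exact formula: the operator changes the indicator in the same way as multiplication of the short-time Fourier transform by the symbol. This gives microellipticity and parametrices for symbols of full exponential growth and all indices $s+t>1$. The logarithm of the rescaled symbol is required to be Gevrey of order $s+t$, and we show that no larger order suffices.
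\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $s,t>0$. A smooth function $f$ lies in the Beurling type Gelfand--Shilov space $\Sigma=\Sigma_t^s(\rr d)$ when
\begin{equation*}
|x^\alpha\partial^\beta f(x)|\leqs C_h h^{|\alpha+\beta|}\alpha!^t\beta!^s\quad\text{for each } h>0 .
\end{equation*}
We assume throughout that $s+t>1$, which is the exact condition for $\Sigma\neq\{0\}$ \cite{Petersson}. For $z=(x,\xi)\in\rr{2d}$ and $\lambda>0$ put
\begin{equation*}
\rho(z)=|x|^{\frac1t}+|\xi|^{\frac1s},\qquad \La z=(\lambda^tx,\lambda^s\xi).
\end{equation*}
The class $\Gamma=\Gamma_{t,s}^{s,t;0}(\rr{2d})$ of Abdeljawad, Cappiello and Toft \cite{ACT} consists of the symbols for which there is $\mu>0$ such that
\begin{equation}\label{eq:symbol}
|\partial_x^\alpha\partial_\xi^\beta a(z)|\leqs C_hh^{|\alpha+\beta|}\alpha!^s\beta!^te^{\mu\rho(z)}\quad\text{for each } h>0 .
\end{equation}
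Their Weyl operators $a^w$ are continuous on $\Sigma$ and on its dual $\Sigma'$.

Let $V_\fy u$ be the short-time Fourier transform of $u\in\Sigma'$. Rodino and Wahlberg \cite{RW1} introduced the wave front set $\WF(u)\subseteq\rr{2d}\setminus0$. Its complement consists of the points near which $V_\fy u(\La z)$ decays faster than $e^{-N\lambda}$ for every $N$. Their main result \cite[Theorem~6.1]{RW1} is
\begin{equation}\label{eq:RW}
\WF(a^wu)\subseteq\WF(u),\qquad a\in\Gamma,\quad u\in\Sigma'.
\end{equation}
This inclusion is one-sided, it makes no use of the values of $a$, and it does not distinguish between different exponential rates. Our purpose is to replace it by an optimal inequality and, wherever $a$ is non-characteristic, by an identity. For a function $G$ on the phase space and for $u\in\Sigma'$ we use the indicators
\begin{equation}\label{eq:indicator}
H[G](z_0)=\limsup_{\lambda\to\infty,\ z\to z_0}\frac1\lambda\log|G(\La z)|,\qquad H_u=H[V_\fy u].
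\end{equation}

The paper is organized as follows. After the preliminaries of Section~\ref{sec:prelim}, we check in Section~\ref{sec:indicator} that $H_u$ is independent of the window and that $\WF(u)$ is the closure of $\{H_u>-\infty\}$. In Section~\ref{sec:microlocal} we prove
\begin{equation}\label{eq:intro1}
H_{a^wu}\leqs H[a]+H_u,\qquad a\in\Gamma,\quad u\in\Sigma',
\end{equation}
which contains \eqref{eq:RW}. For every $a$, equality holds everywhere for some $u$ with arbitrarily prescribed indicator. Conversely, a continuous operator $A$ on $\Sigma'$ that satisfies $H_{Au}\leqs H_u+\mu\rho$ for some $\mu$ and all $u$ has its Weyl symbol in $\Gamma$.

Section~\ref{sec:exp} prepares for the main result, Theorem~\ref{thm:main} in Section~\ref{sec:elliptic}. We write $z_0\notin\charac(a)$ if, near $z_0$ and for large $\lambda$, the functions $\lambda^{-1}\log|a\circ\La|$ are bounded in $C^1$ and the functions $\lambda^{-s-t}\log(a\circ\La)$ are bounded in the Gevrey class $G^{s+t}$. The theorem states that
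\begin{equation}\label{eq:intro2}
H_{a^wu}=H[a\,V_\fy u]\quad\text{outside }\charac(a),\qquad a\in\Gamma,\quad u\in\Sigma'.
\end{equation}
It follows that
\begin{equation}\label{eq:intro3}
\WF(u)\subseteq\WF(a^wu)\cup\charac(a),\qquad
\WF(u)=\bigcap_{b\in\Gamma,\ b^wu\in\Sigma}\charac(b),
\end{equation}
and that $a^w$ has a parametrix with symbol in $\Gamma$ when $\charac(a)=\emptyset$. Non-characteristic symbols may grow or decay like $e^{\pm\mu\rho}$. Then $|\partial_xa|\,|\partial_\xi a|/|a|^2$ can be of size $\rho^{2-s-t}$, so for $s+t<2$ the terms of the usual composition expansion need not decrease. Our proof uses no symbolic calculus. We maximize a weighted Gaussian transform of $u$, and linearize $\log a$ at a complex point found from a fixed point equation.

In Section~\ref{sec:sharp} we show that the order $s+t$ is optimal. There is an elliptic symbol in $\Gamma$ which satisfies our conditions with every larger Gevrey order, and for which $a^wu\in\Sigma$ does not imply $u\in\Sigma$. Section~\ref{sec:examples} contains examples. One of them is a microlocal form of the Gelfand--Shilov regularity of $-\Delta+|x|^{2k}$ \cite{CGR}, which is named as a goal in \cite{RW1}.

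We conclude with the closest earlier work. Wahlberg \cite{Wahlberg} proved a one-sided inclusion for more general operators, in terms of the wave front set of the kernel. Microellipticity for differential operators with polynomial coefficients is due to H\"ormander \cite{Hormander} for $s=t=\frac12$ and to Cappiello and Schulz \cite{CS} for $\frac12\leqs s=t<1$, in the Roumieu setting. Isotropic operators of infinite order are treated by symbolic calculus in \cite{ABJO,CPP}, and classical SG operators in \cite{CT}. For tempered distributions, anisotropic versions of \eqref{eq:intro3} are in \cite{RW2,RW3}. The hypoelliptic classes of \cite{ABJO,CPP} admit a smaller gain per derivative than ours, so our results do not contain those. At characteristic points we prove only \eqref{eq:intro1}.

Several of our ideas come from elsewhere. Definition \eqref{eq:indicator} imitates the indicator of an entire function \cite{LG}. The use of Gabor matrices follows \cite{Grochenig2,RW1}, and lacunary sums of wave packets are used in \cite{CS,SW} to prescribe wave front sets. Exponential weights on a Gaussian transform are a standard tool of analytic and Gevrey microlocal analysis \cite{HLSZ,Martinez,Sjostrand}. In the local analytic theory, operators of infinite order with exponential symbols were inverted by Aoki \cite{Aoki}.

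\section{Preliminaries}\label{sec:prelim}

Set $\sigma=s+t>1$. For complex vectors, $X\cdot Y=\sum X_jY_j$, $X^2=X\cdot X$, and $|X|$ is the Hermitian norm. We write $\J(x,\xi)=(\xi,-x)$, $\mathbb S=\{\rho=1\}$, and $\rB_\delta(z)$ for an open Euclidean ball. There is $\kappa\geqs1$ such that $\rho(z+w)\leqs\kappa(\rho(z)+\rho(w))$. A function $g$ is \emph{homogeneous} if $g\circ\La=\lambda g$ for all $\lambda>0$. A quantity is \emph{negligible}, written $\negl$, if it is $O(e^{-N\lambda})$ as $\lambda\to\infty$ for every $N$. Since $\sigma>1$, $e^{-c\lambda^\sigma}$ is negligible for $c>0$.

For $\nu>1$, a family of functions is \emph{bounded in $G^\nu(U)$} if its members satisfy $|\partial^\alpha F|\leqs C^{1+|\alpha|}\alpha!^\nu$ on $U$ with one constant $C$. We recall that $G^\nu$ contains cutoff functions, and that boundedness is preserved by products and by reciprocals of families bounded away from zero. A bounded family with supports in a fixed compact subset of $U$ satisfies $|\widehat F(\zeta)|\leqs Ce^{-c|\zeta|^{1/\nu}}$ with $c>0$. See \cite[Chapter~1]{Rodino}.

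\subsection{Ultradistributions and the short-time Fourier transform}

The space $\Sigma$ is a Fr\'echet--Montel space. We give $\Sigma'$ the weak$^*$ topology, and $(\cdot,\cdot)$ extends the inner product of $L^2$. Put
\begin{equation*}
\Pi(x,\xi)f(y)=e^{i\xi\cdot(y-x/2)}f(y-x),\qquad V_\fy u(z)=(u,\Pi(z)\fy),\qquad \db z=(2\pi)^{-d}\dd z .
\end{equation*}
This transform differs from that of \cite{RW1} by a factor of constant modulus. The operator $\Pi(z)\Pi(w)$ is a unimodular multiple of $\Pi(z+w)$. The inversion formula
\begin{equation}\label{eq:inversion}
(\fy_1,\fy)\,u=\int V_\fy u(z)\,\Pi(z)\fy_1\db z
\end{equation}
holds weakly for $u,\fy,\fy_1\in L^2$, and for $u\in\Sigma'$ and $\fy,\fy_1\in\Sigma$.

Fix $\fy\in\Sigma$ with $\|\fy\|_{L^2}=1$ and write $V=V_\fy$. Each $u\in\Sigma'$ satisfies $|Vu|\leqs Ce^{C\rho}$, and
\begin{equation}\label{eq:Sigma}
u\in\Sigma\quad\Longleftrightarrow\quad |Vu|\leqs C_Ne^{-N\rho}\ \text{ for all }N .
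\end{equation}
For these facts see \cite{Grochenig1}, \cite[Theorems~2.4 and 2.5]{Toft} and \cite[Sections~2 and 3]{Wahlberg}.

\subsection{Weyl operators and Gabor matrices}

The Weyl quantization \cite{Folland} is given by
\begin{equation*}
(a^wf,g)=\int a\,\overline{\mathcal W(g,f)}\db Y,\qquad
\mathcal W(g,f)(x,\xi)=\int g(x+\tfrac y2)\overline{f(x-\tfrac y2)}e^{-iy\cdot\xi}\,\dd y .
\end{equation*}
For $a\in\Gamma$ the operator $a^w$ is continuous on $\Sigma$ and on $\Sigma'$ \cite[Theorem~3.15]{ACT}, with adjoint $\overline a^{\,w}$. Let $\Phi=\mathcal W(\fy,\fy)$. The rank one operator $(\,\cdot\,,\Pi(w)\fy)\Pi(z)\fy$ has the symbol
\begin{equation}\label{eq:Phizw}
\Phi_{z,w}(Y)=\mathcal W(\Pi(z)\fy,\Pi(w)\fy)(Y)=e^{iY\cdot\J(z-w)+\frac i2z\cdot\J w}\,\Phi\big(Y-\tfrac{z+w}2\big).
\end{equation}
The function $\Phi$ satisfies \eqref{eq:symbol} with every $\mu<0$; see the proof of \cite[Theorem~6.1]{RW1}. Leibniz' rule therefore gives, for all $h,N>0$ and with $N_h$ depending only on $h$,
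\begin{equation}\label{eq:Phiest}
|\partial_x^\alpha\partial_\xi^\beta\Phi_{z,w}(Y)|\leqs C_{h,N}h^{|\alpha+\beta|}\alpha!^s\beta!^t\,e^{N_h\rho(z-w)-N\rho(Y-\frac{z+w}2)} .
\end{equation}

A continuous linear operator $A$ on $\Sigma'$ has an adjoint $A^*$ on $\Sigma$, which is continuous by the closed graph theorem. Its Gabor matrix is $k_A(z,w)=(A\Pi(w)\fy,\Pi(z)\fy)$, and \eqref{eq:inversion} gives
\begin{equation}\label{eq:gabor}
V(Au)(z)=\int k_A(z,w)Vu(w)\db w .
\end{equation}
We consider kernels such that, for some $\mu>0$,
\begin{equation}\label{eq:kernel}
|k(z,w)|\leqs C_Ne^{\mu\rho(z)-N\rho(z-w)}\quad\text{for all }N .
\end{equation}

\begin{lem}\label{lem:matrix}
\begin{enumerate}[\rm(i)]
\item Let $m$ be a complex Radon measure on $\rr{4d}$ with $\iint e^{N\rho(z-w)-\mu\rho(z)}\,\dd|m|<\infty$ for some $\mu>0$ and all $N$. Then $\iint\Phi_{z,w}\,\dd m\in\Gamma$.
\item We have $A=a^w$ with $a\in\Gamma$ if and only if $k_A$ satisfies \eqref{eq:kernel}. In that case
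\begin{equation}\label{eq:synthesis}
a=\iint k_A(z,w)\,\Phi_{z,w}\db z\db w .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For (i) use \eqref{eq:Phiest} with $N=\kappa^2\mu$, together with
$\rho(z)\leqs\kappa^2\big(\rho(Y)+\rho(Y-\frac{z+w}2)+\rho(z-w)\big)$.

By \eqref{eq:Phizw}, $|k_{a^w}(z,w)|$ is a constant multiple of $|V_\Phi a(\frac{z+w}2,\J(z-w))|$. In particular $a^w$ determines $a$. For $a\in\Gamma$ this quantity is at most $C_Ne^{\mu\rho(\frac{z+w}2)-N\rho(z-w)}$ for some $\mu$ and all $N$ \cite[Proposition~2.3]{ACT}, which gives \eqref{eq:kernel}. Conversely, if $k_A$ satisfies \eqref{eq:kernel}, then \eqref{eq:synthesis} defines $a\in\Gamma$ by (i). For $f,g\in\Sigma$ we get $(a^wf,g)=\iint k_A(z,w)Vf(w)\overline{Vg(z)}\db z\db w=(Af,g)$, and $\Sigma$ is dense in $\Sigma'$.
\end{proof}

\begin{lem}\label{lem:local}
Let $k$ satisfy \eqref{eq:kernel}, let $K\subseteq\rr{2d}$ be compact and let $\delta>0$. For every $N$,
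\begin{equation}\label{eq:offdiag}
|k(\La y,w)|\leqs C_Ne^{-N(\lambda+\rho(w))},\qquad y\in K,\quad w\notin\La\rB_\delta(y).
\end{equation}
If $k=k_{a^w}$ with $a\in\Gamma$, then, uniformly for $y\in K$ and Borel sets $B\supseteq\rB_\delta(y)$,
\begin{equation}\label{eq:localsynthesis}
a(\La y)=\iint_{\La B\times\La B}k(z,w)\Phi_{z,w}(\La y)\db z\db w+\negl .
\end{equation}
\end{lem}

\begin{proof}
By homogeneity, $\rho(\La y-w)\geqs c(\lambda+\rho(w))$ in the region of \eqref{eq:offdiag}, which proves that estimate. From \eqref{eq:Phiest} and \eqref{eq:kernel} we get
$|k(z,w)\Phi_{z,w}(Y)|\leqs C_Ne^{\kappa\mu\rho(Y)-N\rho(z-Y)-N\rho(w-Y)}$ for all $N$. Now \eqref{eq:localsynthesis} follows from \eqref{eq:synthesis} in the same way.
\end{proof}

Call a family of functions \emph{moderate} if $|G_\lambda|\leqs e^{C(\lambda+\rho)}$ for $\lambda\geqs1$. A kernel satisfying \eqref{eq:kernel} maps moderate families to moderate families. By \eqref{eq:offdiag}, locally uniformly in $y$,
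\begin{equation}\label{eq:local}
\int k(\La y,w)G_\lambda(w)\db w=\int_{\La\rB_\delta(y)}k(\La y,w)G_\lambda(w)\db w+\negl .
\end{equation}

\section{The indicator of an ultradistribution}\label{sec:indicator}

\begin{defn}
For a function $G$ on $\rr{2d}$ with $|G|\leqs Ce^{C\rho}$, and for $u\in\Sigma'$, the \emph{indicators} $H[G]$ and $H_u$ are the functions $\rr{2d}\setminus0\to[-\infty,\infty)$ given by \eqref{eq:indicator}. That is,
\begin{equation*}
H[G](z_0)=\lim_{\delta\to0}\limsup_{\lambda\to\infty}\frac1\lambda\log\sup_{\La\rB_\delta(z_0)}|G|,\qquad H_u=H[Vu].
\end{equation*}
\end{defn}

Indicators are upper semicontinuous and homogeneous.

\begin{prop}\label{prop:indicator}
\begin{enumerate}[\rm(i)]
\item Let $g$ be real and continuous on a compact set $K\subseteq\rr{2d}\setminus0$, with $H[G]<g$ on $K$. Then $|G\circ\La|\leqs e^{\lambda g}$ on $K$ for large $\lambda$.
\item The indicator $H_u$ does not depend on the window $\fy\in\Sigma\setminus0$.
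\item The set $\WF(u)$ is the closure of $\{H_u>-\infty\}$ in $\rr{2d}\setminus0$. Moreover $u\in\Sigma$ if and only if $H_u\equiv-\infty$, and $H_{u+f}=H_u$ for $f\in\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
If (i) failed at points $z_j\in K$ with $\lambda_j\to\infty$, we would have $H[G]\geqs g$ at a limit point of $(z_j)$. Part (iii) follows from (i) and \eqref{eq:Sigma}. For a second window $\fy_1$, \eqref{eq:inversion} gives $|V_{\fy_1}u|\leqs|V_{\fy_1}\fy|*|Vu|$. The kernel $|V_{\fy_1}\fy(z-w)|$ is bounded and satisfies \eqref{eq:kernel}, so \eqref{eq:local} gives $H[V_{\fy_1}u]\leqs H[Vu]$. By symmetry we obtain (ii).
\end{proof}

\section{Sharp microlocality}\label{sec:microlocal}

The first part of the next result implies \eqref{eq:RW}. The second part shows that, whatever the symbol, no better bound in terms of $H_u$ exists.

\begin{thm}\label{thm:upper}
Let $a\in\Gamma$.
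\begin{enumerate}[\rm(i)]
\item For all $u\in\Sigma'$ we have $H_{a^wu}\leqs H[a]+H_u$.
\item For each upper semicontinuous homogeneous $g:\rr{2d}\setminus0\to[-\infty,\infty)$ there is $u\in\Sigma'$ with $H_u=g$ and $H_{a^wu}=H[a]+g$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $k=k_{a^w}$. Then $|k(z,w)|\leqs\int|a(Y)|\,|\Phi(Y-\frac{z+w}2)|\db Y$. Applying \eqref{eq:local} to \eqref{eq:gabor} and then to this integral, we obtain
\begin{equation}\label{eq:upper}
\sup_{\La\rB_\delta(z_0)}|V(a^wu)|\leqs C\lambda^{d\sigma}\sup_{\La\rB_{3\delta}(z_0)}|a|\ \sup_{\La\rB_{3\delta}(z_0)}|Vu|+\negl
\end{equation}
for each $z_0$ and $\delta>0$. This proves (i).

(ii) Choose a countable set $\mathbb S_0\subseteq\mathbb S$ such that the triples $(y,g(y),H[a](y))$ with $y\in\mathbb S_0$ are dense, in the topology of $\mathbb S\times[-\infty,\infty)^2$, among those with $y\in\mathbb S$. Let $(y_j)$ be a sequence in $\mathbb S_0$ that takes each value infinitely often. By \eqref{eq:localsynthesis},
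\begin{equation*}
\sup_{\La\rB_\delta(y_j)}|a|\leqs C\lambda^{2d\sigma}\sup_{z,w\in\La\rB_{2\delta}(y_j)}|k(z,w)|+\negl .
\end{equation*}
Hence we can choose $\lambda_j\geqs1$ with $\lambda_{j+1}\geqs2j\lambda_j$, and $z_j,w_j\in\Lambda_{\lambda_j}\rB_{1/j}(y_j)$, such that
\begin{equation*}
|k(z_j,w_j)|\geqs e^{\lambda_j(H[a](y_j)-1/j)},
\end{equation*}
where $e^{-\infty}=0$. Put $c_j=e^{\lambda_jg(y_j)}$ and $u=\sum_jc_j\Pi(w_j)\fy$. Since $g$ is bounded above on $\mathbb S$ and $\rho(w_j)/\lambda_j\to1$, we have $\sum_jc_je^{-N\rho(w_j)}<\infty$ for large $N$. Thus the series converges in $\Sigma'$.

Let $3\delta<|z_0|$ and let $\lambda$ be large. At most one $w_j$ lies in $\La\rB_{2\delta}(z_0)$. For this index $\Lambda_{\lambda_j/\lambda}y_j\in\rB_{3\delta}(z_0)$, so $c_j\leqs\exp(\lambda\sup_{\rB_{3\delta}(z_0)}g)$. By \eqref{eq:offdiag} the other terms contribute negligibly to $Vu$ on $\La\rB_\delta(z_0)$. Letting $\delta\to0$ gives $H_u\leqs g$. In the same way
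\begin{equation*}
Vu(w_j)=c_j+O(e^{-\infty\lambda_j}),\qquad V(a^wu)(z_j)=c_jk(z_j,w_j)+O(e^{-\infty\lambda_j}).
\end{equation*}
Therefore $H_u\geqs g$ and $H_{a^wu}\geqs H[a]+g$ on $\mathbb S_0$. These inequalities extend to $\mathbb S$ by the choice of $\mathbb S_0$ and the upper semicontinuity of their left-hand sides. Homogeneity and (i) complete the proof.
\end{proof}

Next we show that the symbol class cannot be enlarged.

\begin{thm}\label{thm:converse}
A continuous linear operator $A$ on $\Sigma'$ equals $a^w$ for some $a\in\Gamma$ if and only if there is $\mu>0$ such that $H_{Au}\leqs H_u+\mu\rho$ for all $u\in\Sigma'$.
\end{thm}

\begin{proof}
Necessity follows from Theorem~\ref{thm:upper}, since \eqref{eq:symbol} gives $H[a]\leqs\mu\rho$.

For sufficiency let $g$ be real, continuous and homogeneous on $\rr{2d}$. To an absolutely summable family $c=(c_w)_{w\in\rr{2d}}$ associate $u_c=\sum_wc_we^{g(w)}\Pi(w)\fy\in\Sigma'$. Estimate \eqref{eq:offdiag} for the identity operator shows that $H_{u_c}\leqs g$. So $H_{Au_c}\leqs g+\mu\rho$, and Proposition~\ref{prop:indicator}~(i) with $K=\mathbb S$ gives
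\begin{equation*}
\sup_z\ e^{-g(z)-(\mu+1)\rho(z)}\Big|\sum_wc_we^{g(w)}k_A(z,w)\Big|<\infty .
\end{equation*}
For fixed $z$ the sum is a bounded functional of $c\in\ell^1(\rr{2d})$, because $A^*\Pi(z)\fy\in\Sigma$. The uniform boundedness principle yields
\begin{equation*}
|k_A(z,w)|\leqs C_g\,e^{(\mu+1)\rho(z)+g(z)-g(w)} .
\end{equation*}
Let $g_1,\dots,g_{2d}$ be the functions $\sgn(x_j)|x_j|^{1/t}$ and $\sgn(\xi_j)|\xi_j|^{1/s}$, and put $\Delta(z,w)=\max_j|g_j(z)-g_j(w)|$. Taking $g=\pm Mg_j$ we get
$|k_A(z,w)|\leqs C_Me^{(\mu+1)\rho(z)-M\Delta(z,w)}$ for all $M>0$.

Given $N$, the set where $\rho(z)+\rho(w)=1$ and $N\rho(z-w)\geqs\rho(z)$ is compact and misses the diagonal. So $\Delta$ has a positive lower bound there. By homogeneity there is $M$ such that $N\rho(z-w)\leqs\rho(z)+M\Delta(z,w)$ for all $z,w$. Thus $k_A$ satisfies \eqref{eq:kernel} with $\mu+2$, and Lemma~\ref{lem:matrix} applies.
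\end{proof}

\section{Operators with exponential symbols}\label{sec:exp}

This section does not involve $s$ and $t$. Let $\psi(y)=\pi^{-d/4}e^{-y^2/2}$ and $T=V_\psi$. For a function $p$ on $\rr{2d}$ of at most exponential growth set
\begin{equation}\label{eq:Kp}
\begin{aligned}
K_p(Z,W)&=\pi^{-d}\int_{\rr{2d}}p(Y)e^{Q(Y;Z,W)}\,\dd Y,\\
Q(Y;Z,W)&=-\big(Y-\tfrac{Z+W}2\big)^2-iY\cdot\J(Z-W)-\tfrac i2Z\cdot\J W .
\end{aligned}
\end{equation}
Since $\mathcal W(\psi,\psi)(Y)=2^de^{-Y^2}$, formula \eqref{eq:Phizw} shows that $K_p(Z,W)=(p^w\Pi(W)\psi,\Pi(Z)\psi)$ when $p$ is a Schwartz function or $p=1$. In particular $K_1(0,W)=e^{-W^2/4}$.

Let $v\in L^2$ and $\theta\in\rr{2d}$. Apply \eqref{eq:inversion} with the windows $\psi$ and $\Pi(2\theta)\psi$, whose inner product is $e^{-\theta^2}$. We obtain a function $G$ with $|G(W)|=e^{-\theta\cdot W}|Tv(W)|$ such that, for all Schwartz functions $p$ and for $p=1$,
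\begin{equation}\label{eq:tilted}
T(p^wv)(Z)=\int e^{\theta^2+\theta\cdot W}K_p(Z,W+2\theta)\,G(W)\db W .
\end{equation}
The case $p=1$, $Z=0$ reads
\begin{equation}\label{eq:reproducing}
Tv(0)=\int e^{-W^2/4}G(W)\db W .
\end{equation}
The next two lemmas show that if $p=e^f$ and $f$ has a small Hessian, then for a suitable $Z$ the kernel in \eqref{eq:tilted} is close to a multiple of the kernel in \eqref{eq:reproducing}. We write $f'$ for the complex gradient.

\begin{lem}\label{lem:linearize}
Let $\tau>0$, $0<\ep\leqs\frac1{20}$, and let $\theta\in\rr{2d}$ satisfy $|\theta|\leqs\tau/2$. Let $f$ be entire on $\cc{2d}$, and assume that for $|\im Y|\leqs5\tau$
\begin{equation}\label{eq:fhyp}
|f'|\leqs M,\quad|\re f'|\leqs\tau/2,\quad\|f''\|\leqs\ep,\quad|\partial^\alpha f|\leqs1\ \ (3\leqs|\alpha|\leqs2d+1).
\end{equation}
Then there are $Z\in\rr{2d}$, $\gamma\in\mathbf C$ and an entire function $r$ such that $|Z|\leqs2M$, $|\re\gamma-\re f(0)|\leqs4\tau M$, and
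\begin{equation}\label{eq:identity}
e^{\theta^2+\theta\cdot W}K_{e^f}(Z,W+2\theta)=e^\gamma K_{e^r}(0,W),\qquad W\in\rr{2d}.
\end{equation}
Moreover, for $|\im X|\leqs4\tau$,
\begin{equation}\label{eq:rhyp}
r(0)=0,\quad r'(0)=0,\quad|\re r'|\leqs\tau,\quad\|r''\|\leqs\ep,\quad|\partial^\alpha r|\leqs1\ \ (3\leqs|\alpha|\leqs2d+1).
\end{equation}
\end{lem}

\begin{proof}
Put $E=I+i\J$, so that $E^TE=0$ and $E^2=2E$. If $|\re\zeta|\leqs\tau/2$, the imaginary part of $E\theta+\frac i2\J\zeta$ has norm at most $\tau$. Hence $\zeta\mapsto f'(E\theta+\frac i2\J\zeta)$ is a contraction of $\{\zeta\in\cc{2d}:|\re\zeta|\leqs\tau/2\}$. Let $\zeta$ be its fixed point and define
\begin{gather*}
Y_0=E\theta+\tfrac i2\J\zeta,\qquad Z=-\re\zeta-\J\im\zeta,\\
r(X)=f(Y_0+X)-f(Y_0)-\zeta\cdot X,\qquad\gamma=f(Y_0)-\zeta\cdot Y_0-\tfrac14(Z^2+\zeta^2).
\end{gather*}
As $\zeta=f'(Y_0)$, we have \eqref{eq:rhyp} and $|Z|\leqs2M$. From $Z+\zeta=iE\im\zeta$ we get $E^TZ=-E^T\zeta$, and then
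\begin{equation*}
2Y_0=2E\theta+\zeta+E^TZ,\qquad2E^TY_0=E^TZ,\qquad Y_0^2=\theta\cdot E^TZ-\tfrac14\zeta^2 .
\end{equation*}
Insert these relations in
$Q(Y;Z,W)=-Y^2+Y\cdot(E^TZ+EW)-\frac14(Z^2+W^2)-\frac12W\cdot E^TZ$.
The result is
\begin{equation*}
Q(Y_0+X;Z,W+2\theta)+\zeta\cdot(Y_0+X)=Q(X;0,W)-\theta\cdot W-\theta^2-\tfrac14(Z^2+\zeta^2).
\end{equation*}
Moving the contour in \eqref{eq:Kp} to $Y_0+\rr{2d}$ gives \eqref{eq:identity}.

Finally $|\re Y_0|\leqs(\tau+M)/2$, $|\im Y_0|\leqs\tau$ and $|\re f'|\leqs\min(M,\tau/2)$, so $|\re(f(Y_0)-f(0))|\leqs2\tau M$. We also have $|\zeta\cdot Y_0|=|\zeta\cdot E\theta|\leqs\tau M$ and $|\re(Z^2+\zeta^2)|=2|Z\cdot\re\zeta|\leqs2\tau M$. This gives the bound for $\re\gamma$.
\end{proof}

\begin{lem}\label{lem:remainder}
Let $m(W)=\min(\ep|W|,\tau)$. As $\ep\to0$,
\begin{equation*}
\int e^{m(W)|W|}\,\big|K_{e^r}(0,W)-e^{-W^2/4}\big|\,\dd W\longrightarrow0,
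\end{equation*}
uniformly in $\tau>0$ and in entire functions $r$ that satisfy \eqref{eq:rhyp}.
\end{lem}

\begin{proof}
The integrand is at most $e^{\ep W^2}\int(e^{\ep X^2/2}-1)e^{-(X-W/2)^2}\dd X$, which tends to zero for each $W$. By dominated convergence it suffices to prove, for $\ep\leqs\frac1{20}$ and $W\neq0$, that
\begin{equation}\label{eq:dominate}
|K_{e^r}(0,W)|\leqs C_d(1+|W|)^{-2d-1}e^{-m|W|},\qquad m=m(W).
\end{equation}
Put $\eta=4m\J W/|W|$ and $X_1=W/2+i\eta$. Then $|\eta|\leqs4\tau$ and $|X_1|\leqs|W|$. Moving the contour to $X_1+\rr{2d}$ gives
\begin{equation*}
K_{e^r}(0,W)=\pi^{-d}e^{r(X_1)+16m^2-4m|W|}\int_{\rr{2d}}e^{Y\cdot\Xi}\,e^{r_1(Y)-Y^2}\,\dd Y,
\end{equation*}
where $\Xi=r'(X_1)+i(\J W-2\eta)$ and $r_1(Y)=r(X_1+Y)-r(X_1)-r'(X_1)\cdot Y$.

On the segment from $0$ to $X_1$ we have $|r'|\leqs\ep|W|$, and hence $|\re r'|\leqs m$. Consequently
\begin{equation*}
\re r(X_1)\leqs(\tfrac12+4\ep)m|W|\leqs m|W|,\qquad|\re\Xi|\leqs m,\qquad|\Xi|\geqs(1-9\ep)|W|\geqs\tfrac12|W| .
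\end{equation*}
By \eqref{eq:rhyp}, the derivatives of $e^{r_1(Y)-Y^2}$ of order at most $2d+1$ are bounded by $C_de^{-Y^2/2}$. Integration by parts therefore bounds the last integral by $C_d(1+|\Xi|)^{-2d-1}e^{m^2/2}$. The exponents add up to at most $17m^2-3m|W|$. Since $m\leqs\ep|W|$, this proves \eqref{eq:dominate}.
\end{proof}

\section{Microellipticity}\label{sec:elliptic}

\begin{defn}\label{def:char}
Let $a\in\Gamma$ and $z_0\in\rr{2d}\setminus0$. Then $z_0\notin\charac(a)$ if there is an open neighborhood $U$ of $z_0$ on which $a\circ\La=e^{f_\lambda}$ for all large $\lambda$, where
\begin{gather}
|\re f_\lambda|+|\nabla\re f_\lambda|\leqs C\lambda\quad\text{on }U,\label{eq:E1}\\
\lambda^{-\sigma}f_\lambda\ \text{ is bounded in }G^\sigma(U).\label{eq:E2}
\end{gather}
\end{defn}

The set $\charac(a)$ is closed in $\rr{2d}\setminus0$ and invariant under all $\La$.

\begin{rem}\label{rem:finite}
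The definition includes ellipticity of finite order. Suppose that, for some $\ell\in\mathbf R$ and large $\lambda$, the functions $\lambda^{-\ell}a\circ\La$ are bounded in $G^\sigma(U)$ and bounded away from zero on a ball $U$ around $z_0$. Then $\nabla f_\lambda=\nabla(a\circ\La)/(a\circ\La)$ is bounded in $G^\sigma(U)$, and we may take $f_\lambda(z_0)=O(\log\lambda)$. Thus $z_0\notin\charac(a)$.
\end{rem}

In the following two lemmas we fix $a\in\Gamma$ and $z_0\notin\charac(a)$, and take for $U$ a ball centered at $z_0$. The first lemma approximates $f_\lambda$ by entire functions.

\begin{lem}\label{lem:approx}
There are a neighborhood $U_0$ of $z_0$ and $C_0>0$ with the following property. For each $R>0$ there exist $c>0$ and entire functions $F_\lambda$ such that, as $\lambda\to\infty$,
\begin{enumerate}[\rm(i)]
\item $F_\lambda=f_\lambda-f_\lambda(z_0)+O(e^{-c\lambda})$ uniformly on $U_0$;
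\item $|\re F_\lambda'|\leqs C_0\lambda$, and $\partial^\alpha F_\lambda=o(\lambda^\sigma)$ for each $\alpha$, uniformly for $|\im z|\leqs10R\lambda^{1-\sigma}$.
\end{enumerate}
\end{lem}

\begin{proof}
We first claim that $\nabla f_\lambda=o(\lambda^\sigma)$ locally uniformly in $U$. Let $B=\rB_\delta(y)\subseteq U$, $n=\lfloor\lambda\rfloor$, $\chi(z)=\max(\delta^2-|z-y|^2,0)$ and $q=\chi^{n+1}\,(a\circ\La)\in C_c^n$. Norms are taken in $L^2(B)$. By \eqref{eq:E1}, $\|q\|\geqs C^{-n}$ and $\|e^{f_\lambda}\|\leqs C^n$. For $k\leqs n$, \eqref{eq:symbol} and Cauchy's inequalities give on $B$
\begin{equation*}
|\partial_j^k(a\circ\La)|\leqs C_hC^n(h\lambda^\sigma)^k,\qquad|\partial_j^k\chi^{n+1}|\leqs C^n\lambda^k,
\end{equation*}
with $C$ independent of $h$. Hence $\|\partial_j^nq\|^{1/n}=o(\lambda^\sigma)$. Plancherel's theorem and H\"older's inequality yield
\begin{equation*}
\|\partial_jq\|\leqs\|q\|^{1-\frac1n}\|\partial_j^nq\|^{\frac1n}=o(\lambda^\sigma)\|q\|,\qquad
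\|\chi^ne^{f_\lambda}\|\leqs\|q\|^{\frac n{n+1}}\|e^{f_\lambda}\|^{\frac1{n+1}}\leqs C\|q\| .
\end{equation*}
Since $q\,\partial_jf_\lambda=\partial_jq-(n+1)\chi^ne^{f_\lambda}\partial_j\chi$, we get $\inf_B|\partial_jf_\lambda|=o(\lambda^\sigma)$. The ball $B$ is arbitrary and $\lambda^{-\sigma}\partial_jf_\lambda$ is equicontinuous by \eqref{eq:E2}, so the claim follows.

Take a real $\chi_0\in G^\sigma$ with compact support in $U$ and equal to one on a neighborhood $U_0$ of $z_0$. Put $g_\lambda=\chi_0(f_\lambda-f_\lambda(z_0))$. By the claim, $\widehat g_\lambda=o(\lambda^\sigma)$ uniformly. By \eqref{eq:E2}, $|\widehat g_\lambda(\zeta)|\leqs C\lambda^\sigma e^{-4c_1|\zeta|^{1/\sigma}}$ for some $c_1>0$. Taking the geometric mean gives
\begin{equation*}
|\widehat g_\lambda(\zeta)|\leqs o(\lambda^\sigma)\,e^{-2c_1|\zeta|^{1/\sigma}} .
\end{equation*}
Define $c_2$ by $10Rc_2^{\sigma-1}=c_1$, and let $F_\lambda$ be the inverse Fourier transform of the restriction of $\widehat g_\lambda$ to $|\zeta|\leqs(c_2\lambda)^\sigma$. For such $\zeta$ and $|\im z|\leqs10R\lambda^{1-\sigma}$ we have $|\zeta|\,|\im z|\leqs c_1|\zeta|^{1/\sigma}$. So $\partial^\alpha F_\lambda=o(\lambda^\sigma)$ in this tube.

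On $\rr{2d}$, both $F_\lambda-g_\lambda$ and its gradient are $O(\lambda^\sigma e^{-c_1c_2\lambda})$, which gives (i). By \eqref{eq:E1}, $|\nabla\re g_\lambda|\leqs(C_0-1)\lambda$ with $C_0$ independent of $R$. In the tube $F_\lambda'(z)-F_\lambda'(\re z)=o(\lambda)$, and (ii) follows.
\end{proof}

A Gaussian need not belong to $\Sigma$. The second lemma makes Section~\ref{sec:exp} available by truncating and rescaling. From now on $L=\lambda^{\sigma/2}$.

\begin{lem}\label{lem:rescale}
Let $u\in\Sigma'$. For large $\lambda$ there are $v=v_\lambda\in L^2(\rr d)$ and a Schwartz function $p=p_\lambda$ on $\rr{2d}$ such that
\begin{enumerate}[\rm(i)]
\item $\|v\|_{L^2}+\sup|p|\leqs e^{C\lambda}$;
\item $p(Lz)=e^{f_\lambda(z)-f_\lambda(z_0)}+\negl$ uniformly in a neighborhood of $z_0$;
\item $\sup_Z\int_{|W-Z|\geqs\delta L}|K_p(Z,W)|\,\dd W$ is negligible for each $\delta>0$;
\item the upper limits of $\lambda^{-1}\log|Tv(Lz)|$ and $\lambda^{-1}\log|T(p^wv)(Lz)|$ as $\lambda\to\infty$, $z\to z_0$ equal $H[aVu](z_0)$ and $H_{a^wu}(z_0)$ respectively.
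\end{enumerate}
\end{lem}

\begin{proof}
The unitary dilation $Sf(y)=\lambda^{d(s-t)/4}f(\lambda^{(s-t)/2}y)$ satisfies $S\Pi(Lz)=\Pi(\La z)S$, and $S^{-1}b^wS$ has the symbol $b(\La Y/L)$. Let $B=\rB_1(z_0)$, $k=k_{a^w}$, $c_\lambda=a(\La z_0)$, and
$Pu=\int_{\La B}Vu(z)\Pi(z)\fy\db z$. Define
\begin{equation*}
v=c_\lambda S^{-1}Pu,\qquad
p(Y)=c_\lambda^{-1}\iint_{\La B\times\La B}k(z,w)\Phi_{z,w}(\La Y/L)\db z\db w .
\end{equation*}
Then $p^w=c_\lambda^{-1}S^{-1}Pa^wPS$ and $p^wv=S^{-1}Pa^wP^2u$. As $|c_\lambda|^{\pm1}\leqs e^{C\lambda}$, we have (i), and \eqref{eq:localsynthesis} gives (ii).

Set $\Theta(z)=|(\fy,\Pi(\La z)S\psi)|\leqs1$. Split the defining integral at $|y|=\lambda^t|x|/2$ and use the Cauchy--Schwarz inequality. For all $N$ this gives
\begin{equation*}
\Theta(x,\xi)\leqs C_N\big(e^{-N\lambda|x|^{1/t}}+e^{-\lambda^\sigma|x|^2/16}\big).
\end{equation*}
After Fourier transformation the same bound holds with $\xi,s$ in place of $x,t$. Hence
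\begin{equation}\label{eq:Theta}
\int_{|z|\geqs\delta}\Theta(z)\,\dd z=\negl,\qquad\delta>0 .
\end{equation}
By the definition of $p$,
\begin{equation*}
|K_p(Lz,Lw)|\leqs e^{C\lambda}\iint_{B\times B}\Theta(z-z')\,|k(\La z',\La w')|\,\Theta(w-w')\,\dd z'\dd w' .
\end{equation*}
If $|z-w|\geqs\delta$, one of $|z-z'|$, $|z'-w'|$, $|w-w'|$ is at least $\delta/3$. Integrating in $w$ and using \eqref{eq:Theta} and \eqref{eq:offdiag}, we get (iii).

Let $\|u_\lambda\|_{L^2}\leqs e^{C\lambda}$. By \eqref{eq:inversion}, each of the functions $|T(S^{-1}u_\lambda)(Lz)|$ and $|Vu_\lambda(\La z)|$ is at most $\lambda^{d\sigma}$ times the convolution of the other with $\Theta(\pm\,\cdot)$. By \eqref{eq:Theta} they give the same upper limit in the sense of (iv). We apply this to $u_\lambda=c_\lambda Pu$ and $u_\lambda=Pa^wP^2u$. Repeated use of \eqref{eq:local}, for $k$ and for the Gabor matrix of the identity, shows that $V(Pu)-Vu$ and $V(Pa^wP^2u)-V(a^wu)$ are negligible on $\La\rB_{1/2}(z_0)$. Finally $|c_\lambda|=|a(\La z)|e^{O(\lambda|z-z_0|)}$ by \eqref{eq:E1}. This proves (iv).
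\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $s,t>0$ satisfy $s+t>1$, let $a\in\Gamma$ and let $z_0\in\rr{2d}\setminus0$ lie outside $\charac(a)$. Then
\begin{equation*}
H_{a^wu}(z_0)=H[a\,V_\fy u](z_0),\qquad u\in\Sigma' .
\end{equation*}
If in addition $\lambda^{-1}\log|a(\La z_0)|$ converges as $\lambda\to\infty$, then $H_{a^wu}(z_0)=H[a](z_0)+H_u(z_0)$.
\end{thm}

\begin{proof}
By \eqref{eq:E1}, $|a|$ varies by a factor of at most $e^{C\delta\lambda}$ on $\La\rB_{3\delta}(z_0)$ for small $\delta$. So the second assertion follows from the first, and \eqref{eq:upper} gives $H_{a^wu}(z_0)\leqs H_0:=H[aVu](z_0)$. It remains to prove the opposite inequality when $H_0>-\infty$.

Take $v$ and $p$ from Lemma~\ref{lem:rescale}. We let $\lambda\to\infty$ along a sequence for which there are points $z_\lambda\to z_0$ with $|Tv(Lz_\lambda)|=e^{H_0\lambda+o(\lambda)}$. Fix a large $R\geqs C_0$. The $o$-terms below may depend on $R$.

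\emph{Step 1: a weighted maximum.}
The function $\omega(z)=(1+R^2|z-z_0|^2)^{1/2}-1$ is nonnegative and satisfies $|\omega'|\leqs R$ and $\|\omega''\|\leqs R^2$. Since $Tv$ is bounded and continuous, $e^{-\lambda\omega(z)}|Tv(Lz)|$ attains its maximum at a point $z_*$. Comparison with $z_\lambda$ and Lemma~\ref{lem:rescale}~(i) give, for large $\lambda$,
\begin{equation}\label{eq:max}
|Tv(Lz_*)|\geqs e^{H_0\lambda+o(\lambda)},\qquad|z_*-z_0|<C_1/R,
\end{equation}
with $C_1$ independent of $R$. We take $R$ so large that Lemma~\ref{lem:approx}~(i) and Lemma~\ref{lem:rescale}~(ii) hold on $\rB_{2C_1/R}(z_0)$.

Replace $v$ by $\Pi(-Lz_*)v$ and $p$ by $p(Lz_*+\cdot)$. This translates $|Tv|$, $|T(p^wv)|$ and $|K_p|$, and moves $Lz_*$ to the origin. With $F_\lambda$ and $c$ from Lemma~\ref{lem:approx}, put
\begin{equation*}
f(Y)=F_\lambda(z_*+Y/L),\qquad\tau=2R\lambda/L,\qquad\theta=\lambda\,\omega'(z_*)/L .
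\end{equation*}
Then $|\theta|\leqs\tau/2$, and \eqref{eq:fhyp} holds with $M=o(L)$ and $\ep=o(1)$. We may assume that $\ep\geqs R^2\lambda^{1-\sigma}$. By maximality,
\begin{equation}\label{eq:tangent}
|Tv(W)|\leqs|Tv(0)|\,e^{\lambda\omega(z_*+W/L)-\lambda\omega(z_*)}\leqs|Tv(0)|\,e^{\theta\cdot W+m(W)|W|},
\end{equation}
with $m$ as in Lemma~\ref{lem:remainder}. Thus the function $G$ in \eqref{eq:tilted} satisfies $|G(W)|\leqs|Tv(0)|e^{m(W)|W|}$. Take $Z$, $\gamma$ and $r$ from Lemma~\ref{lem:linearize}. Since $\sigma>1$,
\begin{equation}\label{eq:sizes}
\begin{gathered}
|Z|+|\theta|=o(L),\qquad\theta^2=o(\lambda),\\
\re\gamma=\re f(0)+o(\lambda),\qquad\re f(0)\geqs-C_0C_1\lambda/R+o(1).
\end{gathered}
\end{equation}

\emph{Step 2: replacement of $p$ by $e^f$.}
Let $\delta=\min(C_1,c)/(6R)$. By Lemma~\ref{lem:rescale}~(i), (iii) and \eqref{eq:sizes}, the part of \eqref{eq:tilted} where $|W|>\delta L$ is negligible.

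Let $|W|\leqs\delta L$. For large $\lambda$ the center $(Z+W+2\theta)/2$ of the Gaussian in \eqref{eq:Kp} has norm at most $\delta L$. Since $|p|+|e^f|\leqs e^{C\lambda+\tau|Y|}$ on $\rr{2d}$, the region $|Y|>2\delta L$ contributes negligibly to $K_{p-e^f}(Z,W+2\theta)$. For $|Y|\leqs2\delta L$ we have
\begin{equation*}
|p(Y)-e^{f(Y)}|\leqs Ce^{-c\lambda}|e^{f(Y)}|+\negl\leqs Ce^{\re f(0)+(2R\delta-c)\lambda}+\negl .
\end{equation*}
The last bound therefore holds for $|K_{p-e^f}(Z,W+2\theta)|$ too. The first inequality in \eqref{eq:tangent} gives $e^{\theta\cdot W}|G(W)|\leqs e^{R\delta\lambda}|Tv(0)|$. As $3R\delta\leqs c/2$, we deduce from \eqref{eq:tilted} and \eqref{eq:identity} that
\begin{equation*}
T(p^wv)(Z)=e^\gamma\int_{|W|\leqs\delta L}K_{e^r}(0,W)G(W)\db W+O\big(e^{\re f(0)-c\lambda/3}|Tv(0)|\big)+\negl .
\end{equation*}

\emph{Step 3: conclusion.}
By Lemma~\ref{lem:remainder}, replacing $K_{e^r}(0,W)$ by $e^{-W^2/4}$ changes the last integral by $o(|Tv(0)|)$. Extending the integration to $\rr{2d}$ then makes another change of this size, because $|G(W)|\leqs|Tv(0)|e^{\ep W^2}$. By \eqref{eq:reproducing} the integral equals $(1+o(1))Tv(0)$. Now \eqref{eq:max} and \eqref{eq:sizes} give
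\begin{equation*}
|T(p^wv)(Z)|\geqs e^{(H_0-C_0C_1/R)\lambda+o(\lambda)} .
\end{equation*}
Before the translation, $Z$ corresponds to the point $Lz$ with $z=z_*+Z/L$, and $|z-z_0|\leqs2C_1/R$ for large $\lambda$. Letting $R\to\infty$ and using Lemma~\ref{lem:rescale}~(iv), we obtain $H_{a^wu}(z_0)\geqs H_0$.
\end{proof}

\begin{cor}\label{cor:WF}
For $a\in\Gamma$ and $u\in\Sigma'$ we have
\begin{equation*}
\WF(a^wu)\setminus\charac(a)=\WF(u)\setminus\charac(a),\qquad
\WF(u)=\bigcap_{b\in\Gamma,\ b^wu\in\Sigma}\charac(b).
\end{equation*}
\end{cor}

\begin{proof}
On the open complement of $\charac(a)$, Theorem~\ref{thm:main} and \eqref{eq:E1} show that $H_{a^wu}$ and $H_u$ equal $-\infty$ at the same points. This gives the first identity, and the inclusion $\subseteq$ in the second.

Let $0\neq z_0\notin\WF(u)$. Choose an open neighborhood $\Omega$ of $z_0$, invariant under all $\La$, whose closure misses $\WF(u)$. By Lemma~\ref{lem:matrix}~(i), $b=\int_\Omega\Phi(\cdot-z)\db z$ belongs to $\Gamma$. We have $H[b]=-\infty$ outside $\overline\Omega$, so $b^wu\in\Sigma$ by Theorem~\ref{thm:upper}. Since $\int\Phi\db z=1$, the symbol $1-b$ is the same integral over the complement of $\Omega$. By \eqref{eq:Phiest}, for $y$ near $z_0$,
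\begin{equation*}
|\partial_x^\alpha\partial_\xi^\beta(1-b\circ\La)(y)|\leqs C\lambda^{t|\alpha|+s|\beta|}\alpha!^s\beta!^te^{-3\lambda}\leqs C^{1+|\alpha+\beta|}(\alpha!\beta!)^\sigma e^{-\lambda}.
\end{equation*}
Remark~\ref{rem:finite} gives $z_0\notin\charac(b)$.
\end{proof}

Combined with Theorem~\ref{thm:converse}, the main result also produces parametrices.

\begin{cor}\label{cor:parametrix}
For $a\in\Gamma$ the following conditions are equivalent, and they hold if $\charac(a)=\emptyset$.
\begin{enumerate}[\rm(i)]
\item There is $\mu>0$ such that $H_u\leqs H_{a^wu}+\mu\rho$ and $H_u\leqs H_{\overline a^wu}+\mu\rho$ for all $u\in\Sigma'$.
\item There is $b\in\Gamma$ such that $b^wa^w-I$ and $a^wb^w-I$ map $\Sigma'$ into $\Sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\charac(\overline a)=\charac(a)$. If this set is empty, (i) follows from Theorem~\ref{thm:main}, \eqref{eq:E1} and the compactness of $\mathbb S$.

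Assume (ii). By Theorems~\ref{thm:converse} and \ref{thm:upper}~(ii), $a^wb^w-I=q^w$ with $q\in\Gamma$ and $H[q]\equiv-\infty$. Hence its adjoint $\overline b^{\,w}\overline a^{\,w}-I$ also maps $\Sigma'$ into $\Sigma$. Theorem~\ref{thm:upper}~(i) for $b$ and $\overline b$ now gives (i).

Assume (i) and put $A=a^w$. Then $\{u\in L^2:Au\in\Sigma\}=\Sigma$. By the open mapping theorem, the topology of $\Sigma$ is defined by $\|u\|_{L^2}$ together with the seminorms of $Au$. As $\Sigma$ is a Montel space, a sequence $(u_j)$ that is bounded in $L^2$, with $(Au_j)$ bounded in $\Sigma$, has a subsequence converging in $\Sigma$. Thus $\ker A\subseteq\Sigma$ has finite dimension. Moreover $A\Sigma$ is closed. Indeed, if $Au_j$ converges and $u_j\perp\ker A$, then $\|u_j\|_{L^2}$ is bounded, for otherwise a subsequence of $u_j/\|u_j\|_{L^2}$ would converge to a unit vector in $\ker A\cap(\ker A)^\perp$. The same statements hold for $A^*=\overline a^{\,w}$.

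Let $P_0$ and $P_1$ be the orthogonal projections onto $\ker A$ and $\ker A^*$. They extend to maps $\Sigma'\to\Sigma$. By the Hahn--Banach and open mapping theorems, $A:(I-P_0)\Sigma\to(I-P_1)\Sigma$ is an isomorphism. Its inverse composed with $I-P_1$ is a continuous operator $B$ on $\Sigma$ with
\begin{equation*}
BA=I-P_0,\qquad AB=I-P_1 .
\end{equation*}
The operator $B'$ constructed likewise from $A^*$ satisfies $(Bf,g)=(Bf,A^*B'g)=(f,B'g)$. So $B$ and the two identities extend continuously to $\Sigma'$. By (i), $H_{Bu}\leqs H_{ABu}+\mu\rho=H_u+\mu\rho$. Theorem~\ref{thm:converse} gives $B=b^w$ with $b\in\Gamma$.
\end{proof}

\section{Optimality of the Gevrey order}\label{sec:sharp}

The next result shows that Theorem~\ref{thm:main}, Corollary~\ref{cor:WF} and the existence of parametrices all fail if $G^\sigma$ in \eqref{eq:E2} is replaced by $G^\nu$ with any $\nu>\sigma$. Indeed, by the argument of Remark~\ref{rem:finite}, the symbol below would then have no characteristic points.

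\begin{thm}\label{thm:sharp}
For all $s,t>0$ with $s+t>1$ there are $a\in\Gamma$ and $u\in L^2\setminus\Sigma$ such that $a^wu\in\Sigma$, and such that the family $\lambda(a\circ\La-1)$, $\lambda\geqs1$, is bounded in $G^\nu(U)$ for every $\nu>s+t$ and every ball $U$ with $0\notin\overline U$.
\end{thm}

\begin{proof}
Pick $\vartheta\in(1/\sigma,1)$ and choose the window $\fy$ in $\Sigma_{\vartheta t}^{\vartheta s}(\rr d)\subseteq\Sigma$. By \eqref{eq:Sigma} for these indices, $|V\fy|\leqs C\exp(-\rho^{1/\vartheta})$. Fix a unit vector $x_0\in\rr d$, and for $n\geqs1$ set
\begin{equation*}
\lambda_n=e^{\sqrt n},\qquad z_n=(\lambda_n^tx_0,0),\qquad\fy_n=\Pi(z_n)\fy .
\end{equation*}
The quantity $\lambda_{n+1}/\lambda_n-1$ is comparable to $1/\log\lambda_n$. Hence $\rho(z_{n+1}-z_n)=o(\lambda_n)$, while $\rho(z_j-z_n)\geqs c\lambda_j(\log\lambda_j)^{-1/t}$ for $j>n$. Since $\vartheta<1$, for all $N$ we get
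\begin{equation}\label{eq:orth}
|(\fy_j,\fy_n)|\leqs C_Ne^{-N(\lambda_j+\lambda_n)},\qquad j\neq n .
\end{equation}
Define
\begin{equation*}
u=\sum_ne^{-\lambda_n}\fy_n,\qquad a=1-\sum_ne^{\lambda_n-\lambda_{n+1}}\Phi_{z_{n+1},z_n} .
\end{equation*}
Lemma~\ref{lem:matrix}~(i) gives $a\in\Gamma$. By \eqref{eq:orth}, $Vu(z_n)=e^{-\lambda_n}+O(e^{-\infty\lambda_n})$, so $u\notin\Sigma$. On the other hand
\begin{equation*}
a^wu=e^{-\lambda_1}\fy_1-\sum_ne^{\lambda_n-\lambda_{n+1}}\big(Vu(z_n)-e^{-\lambda_n}\big)\fy_{n+1} .
\end{equation*}
The coefficients are $O(e^{-\infty\lambda_n})$, so $a^wu\in\Sigma$ by \eqref{eq:Sigma}.

Let $\nu>\sigma$, $z\in U$ and $|\alpha|=k$. Put $\ell_n=\lambda+\lambda_n$ and $\rho_n=\rho(\La z-\frac{z_n+z_{n+1}}2)$. From \eqref{eq:Phizw},
\begin{equation*}
|\partial^\alpha(\Phi_{z_{n+1},z_n}\circ\La)(z)|\leqs C^{k+1}(\ell_n+k)^{\sigma k}e^{-\rho_n}.
\end{equation*}
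We have $\lambda\leqs C(\lambda_n+\rho_n)$ because $0\notin\overline U$, and $\lambda_{n+1}-\lambda_n\geqs c\lambda_n^{\sigma/\nu}$. With a new $c>0$ it follows that $e^{\lambda_n-\lambda_{n+1}-\rho_n}\leqs C\exp(-2c\ell_n^{\sigma/\nu})$. Finally
\begin{equation*}
(\ell_n+k)^{\sigma k}\exp(-c\ell_n^{\sigma/\nu})\leqs C^{k+1}k!^\nu,\qquad\sum_n\exp(-c\ell_n^{\sigma/\nu})\leqs C/\lambda,
\end{equation*}
which gives the asserted Gevrey bound.
\end{proof}

\begin{rem}
It is also not enough to assume that $a$ and $1/a$ both belong to $\Gamma$. Let $d=1$, $s,t>1$ and
\begin{equation*}
a(x,\xi)=3-\cos2\pi x-\cos\xi+\cos(2\pi x+\xi)=\tfrac32+\tfrac12|1-e^{2\pi ix}-e^{-i\xi}|^2 .
\end{equation*}
Both $a$ and $1/a$ are periodic and real analytic, hence in $\Gamma$. On $u=\sum_{n\in\mathbf Z}\delta_n$ the Weyl operators of the three cosines act as $1$, $1$ and $-1$. Thus $a^wu=0$.
\end{rem}

\section{Polynomial and entire symbols}\label{sec:examples}

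Let $a$ be a polynomial. Write $a=a_0+a_1$, where $a_0\circ\La=\lambda^\ell a_0$ and $\lambda^{-\ell}a_1\circ\La\to0$ as $\lambda\to\infty$. By Remark~\ref{rem:finite} and Theorem~\ref{thm:main}, $H_{a^wu}=H_u$ wherever $a_0\neq0$. For the anharmonic oscillator $A=-\Delta+|x|^{2k}$ with an integer $k\geqs1$, and for $s=kt$ and $t>\frac1{k+1}$, we obtain
\begin{equation*}
H_{Au}=H_u,\qquad\WF(Au)=\WF(u),\qquad u\in\Sigma' .
\end{equation*}

Examples of infinite order come from the next result, in which $\rho$ is defined on $\cc{2d}$ by the same formula.

\begin{prop}\label{prop:entire}
If $a$ is entire and $|a|\leqs Ce^{C\rho}$ on $\cc{2d}$, then $a\in\Gamma$. If also $|a\circ\La|\geqs e^{-C\lambda}$ for large $\lambda$ on a complex ball centered at $z_0\in\rr{2d}\setminus0$, then $z_0\notin\charac(a)$.
\end{prop}

\begin{proof}
Let $n=|\alpha+\beta|\geqs1$. Cauchy's inequalities with radii $n^t$ in $x$ and $n^s$ in $\xi$ give $|\partial_x^\alpha\partial_\xi^\beta a|\leqs C^{n+1}\alpha!^{1-t}\beta!^{1-s}e^{C\rho}$. This implies \eqref{eq:symbol}, since $s+t>1$. On the complex ball $a\circ\La=e^{f_\lambda}$, with $f_\lambda$ holomorphic, $|\re f_\lambda|\leqs C\lambda$ and $|\im f_\lambda(z_0)|\leqs\pi$. The Borel--Carath\'eodory inequality gives $|f_\lambda|\leqs C\lambda$ on a smaller ball. Cauchy's inequalities then give \eqref{eq:E1} and \eqref{eq:E2}.
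\end{proof}

Let again $s=kt$, put $q=|\xi|^2+|x|^{2k}$, and let $E_{2s}$ be the Mittag-Leffler function. It satisfies $|E_{2s}(w)|\leqs C\exp(|w|^{\frac1{2s}})$, and $2s\,E_{2s}(w)\exp(-w^{\frac1{2s}})\to1$ as $w\to\infty$ in a narrow sector around the positive axis \cite[Section~18.1]{Erdelyi}. By Proposition~\ref{prop:entire}, the symbol $a=E_{2s}\circ q$ belongs to $\Gamma$ and has no characteristic points. It has the largest order of growth that $\Gamma$ allows. For every $t>\frac1{k+1}$ the operator $a^w$ therefore has a parametrix with symbol in $\Gamma$, and
\begin{equation*}
H_{a^wu}=H_u+\big(|\xi|^2+|x|^{2k}\big)^{\frac1{2s}},\qquad\WF(a^wu)=\WF(u),\qquad u\in\Sigma' .
\end{equation*}

\end{document}
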